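\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\uBox}{{[\mathsf{u}]}}
\newcommand{\uDia}{\langle\mathsf{u}\rangle}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\MLu}{\ML(\uBox)}
\newcommand{\MLp}{\ML(\uBox^{+})}
\newcommand{\MLat}{\ML(\mathrm{At})}
\newcommand{\MDL}{\mathcal{MDL}}
\newcommand{\MIL}{\mathcal{MIL}}
\newcommand{\EMDL}{\mathcal{EMDL}}
\newcommand{\MTL}{\mathcal{MTL}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
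\newcommand{\A}{\mathcal{A}}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\ue}{\mathfrak{ue}}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\md}{\mathrm{md}}
\newcommand{\dep}{\mathrm{dep}}
\newcommand{\tp}{\mathrm{tp}}

\title{Characterising Definability with the Positive Universal Modality\\ without Elementarity or Transitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\MLp$ be modal logic with positive occurrences of the universal modality. Sano and Virtema characterised $\MLp$-definability for elementary classes of frames, by four closure conditions, and for classes of finite transitive frames. We remove both restrictions. An arbitrary class of frames is definable if and only if it is closed under one construction, which we call the limit image. An arbitrary class of finite frames is definable in the finite if and only if it is closed under local bounded morphic images. For elementary classes we show that one of the four conditions, reflection of finitely generated subframes, is redundant, and that the other three are independent. These results carry over to modal dependence logic and modal team logic. Finally, we prove that modal dependence logic and modal independence logic define the same classes of models, and we describe these classes both by closure conditions and by a fragment of $\MLp$. This answers all four questions left open by Sano and Virtema.
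\end{abstract}

\section{Introduction}

A modal formula describes a class of Kripke frames, namely those in which it is valid. The theorem of Goldblatt and Thomason \cite{GT} tells which elementary classes can be described by sets of formulas of basic modal logic $\ML$. They are the classes that are closed under disjoint unions, generated subframes and bounded morphic images and that reflect ultrafilter extensions. Goranko and Passy \cite{GP} showed that the first two conditions disappear in the logic $\MLu$, which has the universal modality $\uBox$. For $\ML$, elementarity can be weakened to closure under ultrapowers or under ultrafilter extensions (see \cite{Gold}), and \cite{GT} also characterises arbitrary definable classes by a more complicated construction on algebras of sets. Classes of finite frames were treated by van Benthem \cite{vB} for $\ML$ and by Gargov and Goranko \cite{GG} for $\MLu$. Van Benthem, ten Cate and Yang \cite{BCY} recently returned to the finite case. They give a version with the unrestricted universal modality, and show that several first-order preservation theorems for frame constructions fail in the finite.

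Between $\ML$ and $\MLu$ lies the logic $\MLp$, in which $\uBox$ occurs only positively. Its interest comes from team semantics: Sano and Virtema \cite{SV} proved that it defines the same frame classes as modal dependence logic $\MDL$ and modal team logic $\MTL$. Their main theorem states that an \emph{elementary} class is $\MLp$-definable exactly when it is closed under generated subframes and bounded morphic images and reflects both ultrafilter extensions and finitely generated subframes. For classes of finite \emph{transitive} frames they showed that the first two conditions suffice. They asked whether local bounded morphisms can be used to remove transitivity. They also asked three questions on classes of models: where modal independence logic $\MIL$ lies in their hierarchy, whether $\MDL$ and $\MIL$ correspond to natural fragments of $\MLp$, and whether they have model-theoretic characterisations.

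Our main result characterises $\MLp$-definability with no hypothesis on the class: a class of frames is definable if and only if it is closed under \emph{limit images} (Theorem~\ref{main}). A limit image is specified by a family of frames, an ultrafilter on its index set, and a function between sets of worlds. We also give an equivalent finitary condition, whose bounded version characterises definability by a single formula (Theorem~\ref{local}). Some new construction is unavoidable, since the four conditions of \cite{SV} do not suffice even for classes closed under ultrapowers and ultrafilter extensions (Example~\ref{clusters}).

The main result has two consequences. First, the theorem of \cite{SV} holds with reflection of finitely generated subframes deleted, and under a hypothesis weaker than elementarity (Theorem~\ref{three}). Second, local bounded morphisms do characterise definability within all finite frames (Theorem~\ref{finite}). Turning to models, we answer the other three questions. Both $\MDL$ and $\MIL$ define exactly the elementary classes closed under surjective bisimulations and under those disjoint unions in which all points satisfy the same proposition symbols (Theorem~\ref{models}).

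Several ideas below have earlier sources. In algebraic terms, $\MLp$ expresses positive universal sentences about modal algebras. The shape of limit images is suggested by the classical description of positive universal classes through homomorphic images, subalgebras and ultraproducts, combined with the duality used in \cite{GT}. Our proofs are direct, and show in addition that the relevant morphism is always induced by a function between worlds. The finitary condition combines van Benthem's local p-morphisms \cite{vB}, the Jankov--Fine formulas of \cite{SV}, and the closed domain condition of Bezhanishvili, Bezhanishvili and Iemhoff \cite{BBI}.

Section~\ref{prelim} fixes notation. Sections~\ref{seclocal} and~\ref{secmain} prove the main result, and Sections~\ref{secelem} and~\ref{secfin} apply it to elementary classes and to finite frames. Section~\ref{secteam} concerns team semantics.

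\section{Modal Logic with Universal Modality}\label{prelim}

\subsection{Syntax and semantics}

We follow the conventions of \cite{SV}. The set $\Phi$ of proposition symbols is countably infinite, unless stated otherwise. Formulas of $\ML$ are built from literals $p,\neg p$ by $\wedge,\vee,\Diamond,\Box$, and negation of compound formulas is an abbreviation. The logic $\MLp$ adds the operator $\uBox$, and $\MLu$ adds $\uBox$ and its dual $\uDia$. The formula $\uBox\varphi$ holds at a point of a model if $\varphi$ holds at all points of that model. We write $\md(\varphi)$ for modal depth.

A frame $\F=(W,R)$ has a non-empty domain $|\F|=W$. For $A\subseteq W$ put
\[
m_R(A)=\{w\mid wRv\text{ for some }v\in A\},\qquad R[A]=\{v\mid wRv\text{ for some }w\in A\},
\]
and let $R^{\le n}[A]$ be the set of points reachable from $A$ in at most $n$ steps, $A$ included. We omit braces around singletons in these expressions. The symbol $\Vdash$ denotes truth at a point, and also validity in a model, a frame or a class.

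A set of formulas \emph{defines} the class of frames (or of models) in which it is valid. It defines $\K\subseteq\mathbb{G}$ \emph{within} $\mathbb{G}$ if $\K$ consists of the members of $\mathbb{G}$ in which it is valid. A class is \emph{elementary} if a set of first-order sentences axiomatises it.

\subsection{Normal form}

A \emph{clause} is a formula $\uBox\varphi_1\vee\dots\vee\uBox\varphi_r$ with $r\ge1$ and $\varphi_1,\dots,\varphi_r\in\ML$. A model refutes it exactly when each $\varphi_j$ fails at some point.

\begin{proposition}[\cite{SV}]\label{nf}
Every $\MLp$-formula is valid in the same models as some finite set of clauses.
\end{proposition}

Let $\Log(\K)$ be the set of clauses valid in $\K$. By Proposition~\ref{nf}, $\K$ is $\MLp$-definable if and only if it contains every frame validating $\Log(\K)$, and likewise within $\mathbb{G}$.

\subsection{Frame constructions}

We use disjoint unions, generated subframes, bounded morphisms and ultraproducts as in \cite{BRV}. The subframe generated by $X$ is $\F_X$. The \emph{ultrafilter extension} $\ue\F$ consists of the ultrafilters on $W$, where $uR^{\ue}v$ means that $m_R(A)\in u$ for all $A\in v$. A class \emph{reflects ultrafilter extensions} if it contains $\F$ whenever it contains $\ue\F$. It \emph{reflects finitely generated subframes} if it contains $\F$ whenever it contains $\F_X$ for all finite non-empty $X$.

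\begin{proposition}[see {\cite[Chapters 2 and 3]{BRV}}]\label{facts}\leavevmode
\begin{enumerate}
\item[(a)] Truth of $\ML$-formulas is invariant under generated submodels and bounded morphisms of models.
\item[(b)] Let $V^{\ue}(p)=\{u\mid V(p)\in u\}$. An $\ML$-formula holds at $u$ in $(\ue\F,V^{\ue})$ if and only if its truth set in $(\F,V)$ belongs to $u$.
\item[(c)] For every frame $\F$, the frame $\ue\F$ is a bounded morphic image of an ultrapower of $\F$.
\end{enumerate}
\end{proposition}

\begin{proposition}[\cite{GP,SV}]\label{nec}
Every $\MLu$-definable class of frames is closed under bounded morphic images and reflects ultrafilter extensions. Every $\MLp$-definable class is moreover closed under generated subframes and reflects finitely generated subframes.
\end{proposition}

\section{Local Images and Jankov--Fine Formulas}\label{seclocal}

In this section we describe the frames validating $\Log(\K)$ in finitary terms. The idea is to impose the conditions for a bounded morphism only near finitely many points and only for finitely many sets.

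\begin{definition}
Let $\F=(W,R)$ and $\G=(D,S)$ be frames and let $\A\subseteq\pow(W)$. A function $f\colon D\to W$ is \emph{$\A$-bounded at} $z\in D$ if
\[
z\in m_S(f^{-1}[A])\iff f(z)\in m_R(A)\qquad\text{for every }A\in\A.
\]
\end{definition}

\begin{definition}[Local Images]
A \emph{test} for $\F$ is a triple $(X,\A,n)$, where $X\subseteq W$ is finite and non-empty, $\A\subseteq\pow(W)$ is finite, and $n\in\omega$. It is a \emph{$k$-test} if $|X|,|\A|,n\le k$. A frame $\G=(D,S)$ \emph{passes} the test if there are $f\colon D\to W$ and $Y\subseteq D$ such that $f[Y]=X$ and $f$ is $\A$-bounded at every point of $S^{\le n}[Y]$.

The frame $\F$ is a \emph{local image} (a \emph{$k$-local image}) of a class $\K$ if every test (every $k$-test) for $\F$ is passed by some member of $\K$.
\end{definition}

\begin{lemma}\label{sound}
Let $\varphi$ be a clause of length at most $k$. If $\K\Vdash\varphi$ and $\F$ is a $k$-local image of $\K$, then $\F\Vdash\varphi$.
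\end{lemma}

\begin{proof}
Let $\varphi=\bigvee_{j}\uBox\varphi_j$, and suppose that $(\F,V),w_j\not\Vdash\varphi_j$ for each $j$. Write $\|\chi\|$ for the truth set of $\chi$ in $(\F,V)$. Let $X$ be the set of the points $w_j$. Let $\A$ contain $\|\chi\|$ for each subformula $\Diamond\chi$ of $\varphi$, and $W\setminus\|\chi\|$ for each subformula $\Box\chi$. Some $\G=(D,S)\in\K$ passes the $k$-test $(X,\A,k)$, say with $f$ and $Y$. Put $V'(p)=f^{-1}[V(p)]$. We claim that, for each subformula $\psi$ of some $\varphi_j$ and each $z\in S^{\le k-\md(\psi)}[Y]$,
\[
(\G,V'),z\Vdash\psi\iff(\F,V),f(z)\Vdash\psi.
\]
This is clear for literals and is preserved by $\wedge$ and $\vee$. If $\psi=\Diamond\chi$, the induction hypothesis for $\chi$ applies to all successors of $z$. So $\psi$ holds at $z$ if and only if $z\in m_S(f^{-1}[\,\|\chi\|\,])$. By $\A$-boundedness this is equivalent to $f(z)\in m_R(\|\chi\|)$. For $\psi=\Box\chi$ argue in the same way with $W\setminus\|\chi\|$.

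Each $w_j$ has a preimage in $Y$, and $\varphi_j$ fails there by the claim. Thus $\G\not\Vdash\varphi$, a contradiction.
\end{proof}

For the converse we attach a variant of the Jankov--Fine formula to each test.

\begin{lemma}\label{jankov}
For every $k$ there is a finite set $\Sigma_k$ of clauses with the following property. For every frame $\F$ and every $k$-test for $\F$, there is $\sigma\in\Sigma_k$ such that $\F\not\Vdash\sigma$ and every frame refuting $\sigma$ passes the test.
\end{lemma}

\begin{proof}
Given a $k$-test $(X,\A,n)$, let
\[
\mathcal{B}=\A\cup\{m_R(A)\mid A\in\A\}\cup\{\{x\}\mid x\in X\}.
\]
Assign distinct symbols $p_B$, among the first $3k$ symbols of $\Phi$, to the sets $B\in\mathcal{B}$. For $w\in W$, let $\tau_w$ be the conjunction of all $p_B$ with $w\in B$ and all $\neg p_B$ with $w\notin B$. Omitting repeated disjuncts, define
\[
\delta=\bigvee_{w\in W}\tau_w\ \wedge\bigwedge_{A\in\A}\bigl(\Diamond p_A\leftrightarrow p_{m_R(A)}\bigr),
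\qquad
\sigma=\bigvee_{x\in X}\uBox\neg\Bigl(p_{\{x\}}\wedge\bigwedge_{l\le n+1}\Box^l\delta\Bigr).
\]
For fixed $k$ only finitely many formulas $\sigma$ arise, and they form $\Sigma_k$. Under the valuation $p_B\mapsto B$, the formula $\delta$ holds everywhere in $\F$, so $\F\not\Vdash\sigma$.

Suppose that $(\G,V)$ refutes $\sigma$, where $\G=(D,S)$. For each $x\in X$ choose a point $y_x$ satisfying $p_{\{x\}}\wedge\bigwedge_{l\le n+1}\Box^l\delta$, and let $Y$ be the set of these points. Then $\delta$ holds throughout $N=S^{\le n+1}[Y]$. For $z\in N$ let $f(z)$ be some $w$ such that $z$ satisfies $\tau_w$. Define $f$ arbitrarily outside $N$. For $z\in N$ and $B\in\mathcal{B}$, the point $z$ satisfies $p_B$ exactly when $f(z)\in B$. In particular $f(y_x)=x$, so $f[Y]=X$. If $z\in S^{\le n}[Y]$, then $z$ and its successors lie in $N$. Hence, for $A\in\A$,
\[
z\in m_S(f^{-1}[A])\iff z\Vdash\Diamond p_A\iff z\Vdash p_{m_R(A)}\iff f(z)\in m_R(A).\qedhere
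\]
\end{proof}

\begin{theorem}\label{local}
Let $\K$ be any class of frames.
\begin{enumerate}
\item[(i)] A frame validates $\Log(\K)$ if and only if it is a local image of $\K$.
\item[(ii)] $\K$ is definable by a single $\MLp$-formula if and only if, for some $k$, it contains all its $k$-local images.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $\F\Vdash\Sigma_k\cap\Log(\K)$. For a $k$-test for $\F$, the clause $\sigma$ of Lemma~\ref{jankov} is not valid in $\F$, and hence is not in $\Log(\K)$. So a member of $\K$ refutes $\sigma$ and passes the test. Thus $\F$ is a $k$-local image of $\K$. Together with Lemma~\ref{sound}, this proves (i).

It also shows that, if $\K$ contains its $k$-local images, then the conjunction of $\Sigma_k\cap\Log(\K)$ defines $\K$. The other direction of (ii) follows from Proposition~\ref{nf} and Lemma~\ref{sound}.
\end{proof}

\section{Goldblatt--Thomason-style Theorem for Arbitrary Classes}\label{secmain}

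We now merge all the tests for a frame into a single bounded morphism. A function $f\colon D\to W$ induces a map on ultrafilters by
\[
\widehat f(u)=\{A\subseteq W\mid f^{-1}[A]\in u\}.
\]
We do not assume that $f$ respects any relation.

\begin{definition}[Ultracoproducts]
Let $(\G_i)_{i\in I}$ be a family of frames and $\G=(D,S)$ its disjoint union. Let $\pi\colon D\to I$ send each point to the index of its component, and let $U$ be an ultrafilter on $I$. The \emph{ultracoproduct} $\biguplus_U\G_i$ is the subframe of $\ue\G$ consisting of those $u$ with $\widehat\pi(u)=U$.
\end{definition}

This is the frame version of Bankston's topological construction \cite{Bank}. It is also close to Venema's ultrafilter unions of pointed models \cite{Ven}. The ultracoproduct is non-empty because $\pi$ is onto. It is a generated subframe of $\ue\G$: since $m_S(\pi^{-1}[J])\subseteq\pi^{-1}[J]$ for all $J\subseteq I$, the relation $uS^{\ue}u'$ implies $\widehat\pi(u')\subseteq\widehat\pi(u)$, and so these two ultrafilters are equal. We shall use that
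\begin{equation}\label{proj}
\pi[B]\in U\quad\text{whenever }B\in u\text{ and }\widehat\pi(u)=U,
\end{equation}
which holds because $B\subseteq\pi^{-1}[\pi[B]]$.

\begin{definition}[Limit Images]
A frame $\F$ is a \emph{limit image} of a class $\K$ if there are a family $(\G_i)_{i\in I}$ of members of $\K$, an ultrafilter $U$ on $I$, and a function $f\colon|\biguplus_i\G_i|\to|\F|$ such that $\widehat f$ restricts to a bounded morphism from some generated subframe of $\biguplus_U\G_i$ onto $\ue\F$.
\end{definition}

The next lemma is a relativised form of a standard duality argument.

\begin{lemma}\label{dual}
Let $\F=(W,R)$ and $\G=(D,S)$ be frames, $h\colon\pow(W)\to\pow(D)$ a Boolean homomorphism, and $\HH$ a generated subframe of $\ue\G$. Suppose that, for all $u\in|\HH|$ and $A\subseteq W$,
\[
m_S(h(A))\in u\iff h(m_R(A))\in u.
\]
Then $h^*(u)=\{A\mid h(A)\in u\}$ defines a bounded morphism from $\HH$ to $\ue\F$.
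\end{lemma}

\begin{proof}
(Forth) Let $uS^{\ue}u'$ and $A\in h^*(u')$. Then $m_S(h(A))\in u$, and so $m_R(A)\in h^*(u)$.

(Back) Let $h^*(u)R^{\ue}v$, and put $\mathcal{N}=\{B\subseteq D\mid m_S(D\setminus B)\notin u\}$. Both $\mathcal{N}$ and $h[v]$ contain $D$ and are closed under finite intersections. If $A\in v$, then $m_R(A)\in h^*(u)$, whence $m_S(h(A))\in u$. For $B\in\mathcal{N}$ it follows that $h(A)\not\subseteq D\setminus B$, that is, $h(A)\cap B\ne\emptyset$. So some ultrafilter $u'$ extends $\mathcal{N}\cup h[v]$, and $h^*(u')=v$. If $C\in u'$, then $D\setminus C\notin\mathcal{N}$, which means that $m_S(C)\in u$. Thus $uS^{\ue}u'$, and $u'$ lies in the generated subframe $\HH$.
\end{proof}

\begin{theorem}\label{main}
For every class $\K$ of frames, the following are equivalent:
\begin{enumerate}
\item[(i)] $\K$ is $\MLp$-definable.
\item[(ii)] $\K$ contains all its limit images.
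\item[(iii)] $\K$ contains all its local images.
\end{enumerate}
More precisely, the limit images of $\K$, the local images of $\K$, and the frames validating $\Log(\K)$ are the same frames.
\end{theorem}

\begin{proof}
It suffices to prove the last statement. By Theorem~\ref{local}(i), two inclusions remain. Write $\F=(W,R)$.

\medskip\noindent\emph{Every local image $\F$ of $\K$ is a limit image of $\K$.}
Let $I$ be the set of tests for $\F$, ordered componentwise. This order is directed, so there is an ultrafilter $U$ on $I$ containing $\{i\mid i\ge i_0\}$ for every $i_0\in I$. For each $i\in I$ choose $\G_i\in\K$ passing the test $i$, with witnesses $f_i$ and $Y_i$. Let $\G=(D,S)$ be the disjoint union of the $\G_i$, and let $f\colon D\to W$ be the union of the $f_i$. For finite $\A\subseteq\pow(W)$ and $n\in\omega$ put
\[
Z(\A,n)=\{z\in D\mid f\text{ is $\A$-bounded at every point of }S^{\le n}[z]\}.
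\]
These sets decrease as $\A$ and $n$ increase. Let $H$ be the set of points of $\biguplus_U\G_i$ that contain every $Z(\A,n)$.

First, $H$ is closed under successors. Let $u\in H$ and $uS^{\ue}u'$. Then $u'$ lies in the ultracoproduct. The set $m_S(D\setminus Z(\A,n))$ is disjoint from $Z(\A,n+1)\in u$, so it is not in $u$. Therefore $D\setminus Z(\A,n)\notin u'$, and so $Z(\A,n)\in u'$.

Second, $\widehat f$ maps $H$ onto $|\ue\F|$. Let $v$ be an ultrafilter on $W$, and consider the sets
\[
f^{-1}[A]\ \ (A\in v),\qquad \pi^{-1}[J]\ \ (J\in U),\qquad Z(\A,n)\ \ (\A\text{ finite},\ n\in\omega).
\]
Each of the three families is directed downwards. So for the finite intersection property it is enough to intersect one set from each. Given $A$, $J$, $\A$ and $n$, pick $w\in A$ and $i\in J$ with $i\ge(\{w\},\A,n)$. Some $y\in Y_i$ has $f(y)=w$, and this $y$ belongs to $f^{-1}[A]\cap\pi^{-1}[J]\cap Z(\A,n)$. Any ultrafilter $u$ extending the three families satisfies $u\in H$ and $\widehat f(u)=v$.

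Thus $H$ is the domain of a generated subframe $\HH$ of $\biguplus_U\G_i$, and hence of $\ue\G$. For $A\subseteq W$, the sets $m_S(f^{-1}[A])$ and $f^{-1}[m_R(A)]$ agree on $Z(\{A\},0)$, which belongs to every $u\in H$. Lemma~\ref{dual}, with $h(A)=f^{-1}[A]$, now shows that $\widehat f$ is a bounded morphism on $\HH$.

\medskip\noindent\emph{Every limit image $\F$ of $\K$ validates $\Log(\K)$.}
Let $(\G_i)_{i\in I}$, $U$, $f$ and the generated subframe $\HH$ be witnesses, and let $\G$ be the disjoint union of the $\G_i$. Suppose that $(\F,V)$ refutes a clause $\bigvee_{j}\uBox\varphi_j$, with $\varphi_j$ failing at $w_j$. Put $V'(p)=f^{-1}[V(p)]$. Then $V'(p)\in u$ if and only if $V(p)\in\widehat f(u)$. So $\widehat f$ is a bounded morphism of models, from the restriction of $(\ue\G,(V')^{\ue})$ to $\HH$ onto $(\ue\F,V^{\ue})$.

Choose $u_j\in|\HH|$ such that $\widehat f(u_j)$ is the principal ultrafilter at $w_j$. Let $B_j$ be the set of points of $(\G,V')$ at which $\varphi_j$ fails. By Proposition~\ref{facts}(a,b) we have $B_j\in u_j$, and so $\pi[B_j]\in U$ by~\eqref{proj}. Take $i$ in the intersection of the finitely many sets $\pi[B_j]$. Each $\varphi_j$ fails somewhere in $\G_i$ under the restriction of $V'$. Hence the clause is not in $\Log(\K)$.
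\end{proof}

It is essential that the bounded morphism has the form $\widehat f$. If arbitrary bounded morphisms were allowed, $\ue\G$ would always count as a limit image of $\{\G\}$. But $(\omega,>)$ validates L\"ob's formula, whereas its ultrafilter extension has reflexive points and does not.

\section{Goldblatt--Thomason-style Theorem for Elementary Classes}\label{secelem}

For an elementary class, a limit image can be broken up into classical constructions. The following lemma is what is needed.

\begin{lemma}\label{coprod}
The frame $\biguplus_U\G_i$ is a bounded morphic image of an ultrapower of the ultraproduct $\prod_U\G_i$.
\end{lemma}

\begin{proof}
Let $\G=(D,S)$ be the disjoint union of the $\G_i$, and write $\prod_U\G_i=(P,Q)$. For $B\subseteq D$ let $h(B)$ be the set of classes of those sequences $(x_i)_{i\in I}$ for which $\{i\mid x_i\in B\}\in U$. By \L o\'s's theorem, $h\colon\pow(D)\to\pow(P)$ is a Boolean homomorphism and $h(m_S(B))=m_Q(h(B))$. By Lemma~\ref{dual}, $h^*$ is a bounded morphism from $\ue(P,Q)$ to $\ue\G$.

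Since $h(\pi^{-1}[J])=P$ for $J\in U$, the range of $h^*$ lies in the ultracoproduct. Conversely, let $\widehat\pi(u)=U$. By~\eqref{proj}, $h(B)\neq\emptyset$ for all $B\in u$. So $h[u]$ extends to an ultrafilter $t$ on $P$, and $h^*(t)=u$. Thus $\biguplus_U\G_i$ is a bounded morphic image of $\ue(P,Q)$. Now apply Proposition~\ref{facts}(c).
\end{proof}

\begin{theorem}\label{three}
Let $\K$ be a class of frames that is elementary or closed under ultracoproducts. Then the following are equivalent:
\begin{enumerate}
\item[(i)] $\K$ is $\MLp$-definable.
\item[(ii)] $\K$ is closed under generated subframes and bounded morphic images, and reflects ultrafilter extensions.
\item[(iii)] $\K$ is $\MLu$-definable and closed under generated subframes.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{nec} gives (i)$\Rightarrow$(iii)$\Rightarrow$(ii). Assume (ii). An elementary class is closed under ultraproducts, so by Lemma~\ref{coprod} the class $\K$ is closed under ultracoproducts in either case. Let $\F$ be a limit image of $\K$. The ultracoproduct in the definition belongs to $\K$, and hence so do its generated subframe and the bounded morphic image $\ue\F$. By reflection, $\F\in\K$. Theorem~\ref{main} gives (i).
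\end{proof}

So reflection of finitely generated subframes follows from the other three conditions of \cite{SV}. The theorem also covers non-elementary classes. The frames of a canonical logic are closed under disjoint unions, ultrafilter extensions and generated subframes, hence under ultracoproducts, and they need not form an elementary class \cite{GH}.

\begin{example}
No further condition can be deleted. Each of the following standard elementary classes (cf.\ \cite{BRV,GP}) satisfies exactly two of the conditions in (ii). The class given by $\exists x\exists y\,(xRy)$ is not closed under generated subframes. The class of irreflexive frames is not closed under bounded morphic images. The class given by $\forall x\exists y\,(xRy\wedge yRy)$ contains $\ue(\omega,<)$ but not $(\omega,<)$.
\end{example}

The weakenings of elementarity that work for $\ML$ do not work for $\MLp$, even if the fourth condition is restored.

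\begin{example}\label{clusters}
Let $\K$ consist of the finite frames $(W,W\times W)$. It is closed under generated subframes, bounded morphic images, ultrapowers and ultrafilter extensions, and it reflects ultrafilter extensions. It also reflects finitely generated subframes: if all of these lie in $\K$, then the relation is universal, and the frame is generated by one point.

However, $(\omega,\omega\times\omega)$ is a local image of $\K$. Given a test $(X,\A,n)$, take a finite $D\subseteq\omega$ that includes $X$ and meets every non-empty member of $\A$. The inclusion of $(D,D\times D)$ is $\A$-bounded at every point. So $\K$ is not $\MLp$-definable.
\end{example}

The fourth condition does have content once the number of generators is bounded. Say that $\K$ \emph{reflects $r$-generated subframes} if it contains $\F$ whenever it contains all $\F_X$ with $1\le|X|\le r$.

\begin{proposition}\label{width}
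Let $r\ge1$. A class of frames is definable by clauses with at most $r$ disjuncts if and only if it contains its limit images and reflects $r$-generated subframes.
\end{proposition}

\begin{proof}
If $\F$ refutes a clause with at most $r$ disjuncts, then so does the subframe generated by one falsifying point for each disjunct. With Theorem~\ref{main}, this gives necessity.

Conversely, let $\K$ satisfy both conditions and let $\F\notin\K$. Then $\F_X\notin\K$ for some $X$ with $|X|\le r$. By Theorem~\ref{main}, some model $(\F_X,V)$ refutes a clause $\bigvee_j\uBox\varphi_j\in\Log(\K)$. For each $j$ there are $x_j\in X$ and $n_j\in\omega$ such that $\Box^{n_j}\varphi_j$ fails at $x_j$. The clause
\[
\bigvee_{x}\uBox\bigvee_{j:\,x_j=x}\Box^{n_j}\varphi_j,
\]
where $x$ ranges over the points $x_j$, has at most $r$ disjuncts. It is valid in $\K$, because any model validating $\varphi_j$ validates $\Box^{n_j}\varphi_j$. It is refuted in $(\F,V)$.
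\end{proof}

A clause $\uBox\varphi$ defines the same frames as $\varphi$, and every frame is a bounded morphic image of the disjoint union of its point-generated subframes. So the case $r=1$ shows that an arbitrary class is $\ML$-definable if and only if it is closed under disjoint unions and limit images.

\section{Finite Goldblatt--Thomason-style Theorem without Transitivity}\label{secfin}

When $\F$ is finite, the parameters $X$ and $\A$ of a test can be eliminated. What remains is a version of van Benthem's local p-morphisms \cite{vB} with several centres. Recall that a function $f$ from $(D,S)$ to $(W,R)$ satisfies the conditions (Forth) and (Back) at a point $z$ exactly when $f[S[z]]=R[f(z)]$.

\begin{definition}[Local Bounded Morphic Images]
A finite frame $\F=(W,R)$ is a \emph{local bounded morphic image} of $\K$ if for every $n$ there are $(D,S)\in\K$, a set $Y\subseteq D$ and a function $f\colon D\to W$ such that $f[Y]=W$ and $f[S[z]]=R[f(z)]$ for all $z\in S^{\le n}[Y]$.
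\end{definition}

\begin{theorem}\label{finite}
Let $\mathbb{G}$ be any class of finite frames, for instance the class of all of them. For every $\K\subseteq\mathbb{G}$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\K$ is $\MLp$-definable within $\mathbb{G}$.
\item[(ii)] Every local bounded morphic image of $\K$ that lies in $\mathbb{G}$ belongs to $\K$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{local}(i), it suffices to show that a finite frame $(W,R)$ is a local image of $\K$ exactly when it is a local bounded morphic image of $\K$. Let $\A_0$ be the set of singleton subsets of $W$. A function is $\A_0$-bounded at $z$ if and only if $f[S[z]]=R[f(z)]$. So the tests $(W,\A_0,n)$ give one direction. Conversely, the equation $f[S[z]]=R[f(z)]$ makes $f$ $\A$-bounded at $z$ for every $\A$. Replacing $Y$ by $Y\cap f^{-1}[X]$, we see that every test $(X,\A,n)$ is passed.
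\end{proof}

In a transitive frame $\G$, the set $S^{\le1}[Y]$ is the domain of $\G_Y$. So the local bounded morphic images of a class of finite transitive frames are just the bounded morphic images of generated subframes of its members, and we recover the finite theorem of \cite{SV}. Without transitivity these two constructions are not enough, even for classes that are first-order definable in the finite.

\begin{proposition}\label{fofinite}
There is a first-order sentence whose finite models form a class that is closed under finite disjoint unions, generated subframes and bounded morphic images, but is not $\MLp$-definable within the finite frames.
\end{proposition}

\begin{proof}
For $n\ge0$ let $\mathfrak{L}_n$ be the frame on $\{0,\dots,n\}$ in which $x$ sees $y$ if and only if $x>0$ and $y\ge x-1$. Its only dead end is $0$. The distance from $x$ to $0$ is $x$, and every $x>0$ generates the whole frame. Let $\K$ consist of the frames obtained from finite disjoint unions of copies of the $\mathfrak{L}_n$ by identifying some dead ends.

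Closure under finite disjoint unions and generated subframes is clear. A bounded morphism preserves the distance to the nearest dead end. It is therefore injective on each copy of $\mathfrak{L}_n$, and maps it isomorphically onto a generated subframe. If two such subframes share a point other than a dead end, then both are generated by that point, and they coincide. So $\K$ is closed under bounded morphic images.

A finite frame belongs to $\K$ exactly when it satisfies the following first-order conditions.
\begin{enumerate}
\item On the points that are not dead ends, ``$xRy$ or $yRx$'' is an equivalence relation.
\item Each equivalence class is linearly ordered by the relation $x\preceq y$ defined by $R[y]\subseteq R[x]$. Within a class, $xRy$ holds if and only if $x\preceq y$ or $y$ is the immediate predecessor of $x$.
\item The least point of each class sees exactly one dead end, and its other points see none.
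\end{enumerate}

Finally, the reflexive one-point frame has no dead end, so it is not in $\K$. It is a local bounded morphic image of $\K$: for a given $n$, take the constant function on $\mathfrak{L}_{n+1}$ and $Y=\{n+1\}$. Theorem~\ref{finite} completes the proof.
\end{proof}

\section{Modal Definability in Team Semantics}\label{secteam}

\subsection{Basic notions}

A \emph{team} of a model $\M=(W,R,V)$ is a set $T\subseteq W$. Satisfaction $\M,T\models\varphi$ is defined as follows. A literal holds in $T$ if it holds at each point of $T$, and conjunction is classical. The formula $\varphi\vee\psi$ holds in $T$ if $T=T_1\cup T_2$, where $T_1$ satisfies $\varphi$ and $T_2$ satisfies $\psi$. The formula $\Box\varphi$ holds in $T$ if $R[T]$ satisfies $\varphi$. The formula $\Diamond\varphi$ holds in $T$ if some $T'\subseteq R[T]$ with $T\subseteq m_R(T')$ satisfies $\varphi$. A formula is valid in $\M$ if all teams satisfy it. Formulas of $\ML$ are \emph{flat}: they hold in a team exactly when they hold at each of its points.

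A \emph{propositional atom} is given by symbols $p_1,\dots,p_n$ and a family $\mathcal{D}\subseteq\pow(\{0,1\}^n)$ with $\emptyset\in\mathcal{D}$. It holds in $T$ if the set of tuples of truth values that $(p_1,\dots,p_n)$ takes on $T$ belongs to $\mathcal{D}$. Let $\MLat$ be $\ML$ extended with all such atoms. It includes $\MDL$ and $\MIL$, which extend $\ML$ with dependence atoms and with independence atoms on proposition symbols, respectively \cite{SV,KMSV}. Both of these logics express the atom $\dep(p)$, which says that $p$ has a constant truth value on the team. In $\MIL$ it is written $p\perp p$.

The logic $\MTL$ extends $\ML$ with a connective $\sim$, where ${\sim}\varphi$ holds in $T$ if $\varphi$ does not. The non-occurrence of a given tuple of truth values in a team is expressed by an $\ML$-formula. Every propositional atom is a Boolean combination of such statements, so $\MLat$ translates into $\MTL$.

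\begin{theorem}[\cite{SV}]\label{sv}
Let $\Phi$ be countable.
\begin{enumerate}
\item[(a)] A class of models is $\MTL$-definable if and only if it is $\MLp$-definable, if and only if it is elementary and closed under surjective bisimulations.
\item[(b)] If $\Phi$ is infinite, then $\MDL$, $\MTL$ and $\MLp$ define the same classes of frames.
\end{enumerate}
\end{theorem}

Closure under surjective bisimulations means that the class contains $\M'$ whenever it contains $\M$ and some bisimulation between them has all of $\M'$ as its range.

\subsection{Definability with respect to frames}

Theorem~\ref{sv}(b) transfers our characterisations to team semantics.

\begin{corollary}
Theorems~\ref{main}, \ref{three} and~\ref{finite} remain true when $\MLp$ is replaced by any logic whose expressive power lies between $\MDL$ and $\MTL$. This includes $\MIL$ and extended modal dependence logic $\EMDL$.
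\end{corollary}

\subsection{Definability with respect to models}

Here $\Phi$ may be any non-empty countable set. Call a model \emph{monochromatic} if $V(p)\in\{\emptyset,W\}$ for every $p\in\Phi$. A class is closed under \emph{monochromatic unions} if it contains every monochromatic disjoint union of its members. A \emph{guarded clause} is a formula
\[
\uBox p\vee\uBox\neg p\vee\uBox\varphi_1\vee\dots\vee\uBox\varphi_r,\qquad\text{where }p\in\Phi\text{ and }\varphi_1,\dots,\varphi_r\in\ML.
\]
The first lemma generalises the observation behind the separation of $\MDL$ from $\EMDL$ in \cite{Ebb,SV}.

\begin{lemma}\label{mono}
Every $\MLat$-definable class of models is closed under monochromatic unions.
\end{lemma}

\begin{proof}
Given $\varphi$, obtain $\varphi^\flat\in\ML$ by replacing each atom $(p_1,\dots,p_n;\mathcal{D})$ with a propositional formula that is true of a tuple $t$ exactly when $\{t\}\in\mathcal{D}$. In a monochromatic model at most one tuple occurs in any team, so the atom and its replacement hold in the same teams. By induction, so do $\varphi$ and $\varphi^\flat$. The components of a monochromatic disjoint union are monochromatic, and validity of $\varphi^\flat$ is preserved by disjoint unions.
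\end{proof}

The second lemma shows that a single non-constant proposition symbol can do the work of dependence atoms on arbitrary formulas. It refines a counting argument of Huuskonen, as presented in \cite{HLSV}, by distributing the count over the edges of a tree.

\begin{lemma}\label{tree}
For every guarded clause $\gamma$ there is a formula $\theta$, built from $\ML$-formulas and one atom $\dep(p)$ by $\wedge$ and $\vee$, that is valid in the same models as $\gamma$.
\end{lemma}

\begin{proof}
Let $\gamma$ be as displayed above. A \emph{type} is a formula $\pm p\wedge\pm\varphi_1\wedge\dots\wedge\pm\varphi_r$, for some choice of signs. Each point satisfies exactly one type. Let $\tp(T)$ be the set of types satisfied by points of $T$. Call a set $X$ of types \emph{bad} if both signs of $p$ occur in $X$ and each $\varphi_j$ has negative sign in some member of $X$. Supersets of bad sets are bad, and a model with domain $W$ refutes $\gamma$ exactly when $\tp(W)$ is bad.

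Let $X$ be bad. Join two members of $X$ when they give $p$ different signs. This is a complete bipartite graph with two non-empty sides, so it has a spanning tree. Let $E$ be the set of the $|X|-1$ edges of such a tree, and put
\[
\xi_X=\bigvee_{t\notin X}t\ \vee\bigvee_{\{s,t\}\in E}\bigl((s\vee t)\wedge\dep(p)\bigr).
\]
We claim that a team $T$ satisfies $\xi_X$ if and only if $X\not\subseteq\tp(T)$.

Since $s$ and $t$ disagree on $p$, a team satisfies the disjunct for the edge $\{s,t\}$ exactly when all its points have type $s$ or all have type $t$. So a team satisfying $\xi_X$ realises at most $|E|=|X|-1$ types from $X$. Conversely, suppose that $t_0\in X\setminus\tp(T)$, and root the tree at $t_0$. Assign the points of type $t\in X\setminus\{t_0\}$ to the edge joining $t$ to its parent. Assign the points of type $t\notin X$ to the disjunct $t$. Each edge receives points of at most one type, so this splitting shows that $T$ satisfies $\xi_X$.

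Let $\theta$ be the conjunction of the $\xi_X$ over all bad $X$. It holds in all teams if and only if $\tp(W)$ includes no bad set, that is, if and only if $\gamma$ is valid.
\end{proof}

\begin{theorem}\label{models}
For every class $\C$ of models, the following are equivalent:
\begin{enumerate}
\item[(i)] $\C$ is $\MDL$-definable.
\item[(ii)] $\C$ is $\MIL$-definable.
\item[(iii)] $\C$ is $\MLat$-definable.
\item[(iv)] $\C$ is elementary and closed under surjective bisimulations and monochromatic unions.
\item[(v)] $\C$ is definable by a set of $\ML$-formulas and guarded clauses.
\end{enumerate}
\end{theorem}

\begin{proof}
By flatness and Lemma~\ref{tree}, (v) implies both (i) and (ii), and each of these implies (iii). The implication from (iii) to (iv) follows from Theorem~\ref{sv}(a) and Lemma~\ref{mono}.

Assume (iv). By Theorem~\ref{sv}(a) and Proposition~\ref{nf}, every model outside $\C$ refutes a clause valid in $\C$. Let $\M\notin\C$. We must find an $\ML$-formula or a guarded clause that is valid in $\C$ and not in $\M$.

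Suppose first that some symbol $p$ is not constant in $\M$. Take a clause $\varphi$ that is valid in $\C$ and not in $\M$. Then $\uBox p\vee\uBox\neg p\vee\varphi$ is as required.

Otherwise $\M$ is monochromatic, and so is the disjoint union of its point-generated submodels $\M_w$. The natural map from this union onto $\M$ is a surjective bisimulation. By (iv), some $\M_w$ is therefore not in $\C$. It refutes a clause $\bigvee_j\uBox\varphi_j$ valid in $\C$. For each $j$ there is $n_j$ such that $\Box^{n_j}\varphi_j$ fails at $w$. The $\ML$-formula $\bigvee_j\Box^{n_j}\varphi_j$ is valid in $\C$, and it fails at $w$ in $\M$.
\end{proof}

Write $<_M$ for strict inclusion between the collections of definable model classes, and group together logics that define the same classes. Theorem~\ref{models} completes the hierarchy of \cite{SV} as follows:
\[
\ML\ <_M\ \{\MDL,\ \MIL,\ \MLat\}\ <_M\ \{\EMDL,\ \MLp,\ \MTL\}\ <_M\ \MLu.
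\]

\section{Conclusion}

We have characterised $\MLp$-definability for all classes of frames and for all classes of finite frames, and reduced the characterisation for elementary classes to three independent conditions. Table~\ref{summary} compares these results with those of \cite{SV}. They apply to every logic between $\MDL$ and $\MTL$. On classes of models, the atom $\dep(p)$ already gives the full power of all propositional atoms.

\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\toprule
Classes of frames & Conditions in \cite{SV} & Conditions here & Reference\\
\midrule
arbitrary & --- & limit images & Thm.~\ref{main}\\
arbitrary, single formula & --- & $k$-local images for some $k$ & Thm.~\ref{local}\\
elementary & G, B, U, F & G, B, U & Thm.~\ref{three}\\
finite & G, B (if transitive) & local bounded morphic images & Thm.~\ref{finite}\\
\bottomrule
\end{tabular}
\caption{Frame definability in $\MLp$. G and B denote closure under generated subframes and bounded morphic images. U and F denote reflection of ultrafilter extensions and of finitely generated subframes.}
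\label{summary}
\end{table}

Two questions suggest themselves.
\begin{itemize}
\item Within which classes of finite frames, besides the transitive ones, do generated subframes and bounded morphic images suffice? Proposition~\ref{fofinite} shows that some restriction is needed.
\item Does Theorem~\ref{models} have a counterpart for teams? That is, is every downward closed team property that is definable in $\MIL$ also definable in $\MDL$?
\end{itemize}

\end{document}
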